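\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\wedge}
\newcommand{\pa}{\partial}
\newcommand{\dl}{d_{\parallel}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bf Local and non-local covariantisation\\ of the 2+4 formulation of the M5-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

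\begin{abstract}
We settle the covariantisation problem for the chiral 2-form action with 2+4 splitting. A Pasti--Sorokin--Tonin (PST) covariantisation with a local gauge symmetry requires six auxiliary scalars, however many derivatives are allowed in the action and in the transformations. More generally, the minimal number is $D$ for every even splitting of $D=4\ell+2$ dimensions. Two scalars nevertheless suffice if the transformations may be non-local along the four-dimensional level sets of the scalars. We construct a local, covariant M5-brane action with such a doublet in an arbitrary eleven-dimensional supergravity background. It is defined for all values of the field strength, and reduces in flat space to the non-linear action of Ko and Vanichchapongjaroen. We give its exact PST and kappa-symmetry transformations when the level sets are $\RR^4$ or closed manifolds with $b_2=0$. For closed level sets with $b_2\neq0$ the PST symmetry does not exist, even in this non-local form.
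\end{abstract}

\thispagestyle{empty}
\newpage
\tableofcontents

\section{Introduction}

Several complete actions for the M5-brane are now available. The original one \cite{BLNPST,APPS} splits the worldvolume into 1+5 directions and is made covariant by the auxiliary scalar of Pasti, Sorokin and Tonin \cite{PST}. The 3+3 action uses three scalars \cite{PSST,KSV}, and the dual 1+5 action uses five \cite{KVdual}. In each case a gauge symmetry, the PST symmetry, shifts the scalars by arbitrary functions and so deprives them of dynamics. There are also formulations with additional form fields \cite{Sen,V,AEM}.

Free chiral form actions exist for every splitting $D=p+q$, as shown by Chen and Ho \cite{CH}. In six dimensions this leaves the case 2+4, which was studied by Ko and Vanichchapongjaroen \cite{KV}. They obtained a non-linear action in flat space, in terms of a perturbative root of a sextic equation. They also wrote down the natural covariant version of the free action, with a doublet of scalars, but found no PST symmetry for it. The coupling to the induced metric and the kappa-symmetry therefore remained open. Their Hamiltonian analysis, on the other hand, indicated that the coupling to gravity should be consistent. They asked whether other splittings meet the same difficulty.

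Two other works bear directly on this problem. For one particular two-scalar action, Huang \cite{Huang} excluded transformations that are linear in the undifferentiated field strength. He proposed instead a rational transformation, whose denominators are components of the field equation and which is therefore not smooth at vanishing field. Recently Gustavsson \cite{Gus} placed the free 2+4 action, with its $(1,0)$ supersymmetric extension, on manifolds with two commuting null conformal Killing vectors. A fluctuating M5-brane does not in general have such vectors.

We shall prove the following three statements. The level sets of the doublet will be called leaves.
\begin{itemize}
\item[(I)] For even $p,q\geq2$, the minimal number of auxiliary scalars in a local PST covariantisation of the $p+q$ action is $D$. For odd $p$ it is at most $p$. The lower bound holds for all covariant actions, at any order in derivatives and with any self-interaction. In particular, neither a doublet nor a quadruplet can work for 2+4.
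\item[(II)] There is a local covariant M5-brane action with a doublet, in a general supergravity background, which contains both the non-linear flat action and the quadratic covariant ansatz of \cite{KV}. If the leaves are $\RR^4$, or closed with $b_2=0$, it has exact PST and kappa-symmetries and gives the standard M5-brane equations. The transformations are non-local along the leaves and local in the other two directions, which include time.
\item[(III)] If the leaves are closed and $b_2\neq0$, this action has no PST symmetry even of that kind, whatever the induced metric.
\end{itemize}
The precise hypotheses are given in Sections \ref{sec:nogo} and \ref{sec:sym}. By (I) the non-locality in (II) cannot be avoided, and by (III) neither can the topological condition.

Two ideas are taken from earlier work. The description of a free self-dual action by a Lagrangian subspace of middle forms is due to Belov and Moore \cite{BM}, and its relation to the $p+q$ actions was noted in \cite{CH}. It was also observed in \cite{CH} that for even splittings the unwanted solutions obey a Laplace equation on the leaves, and can be removed by boundary conditions. These solutions are behind all three of our statements.

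Section \ref{sec:free} deals with the free theory and proves (I). The non-linear action is presented and derived in Section \ref{sec:nl}. Statements (II) and (III) are proved in Section \ref{sec:full}, and Section \ref{sec:conc} lists what remains open. Appendix \ref{app:alg} establishes the closure of the Poincar\'e algebra used in (I). Appendix \ref{app:leaf} solves the elliptic problem on the leaves.

\subsubsection*{Notation and conventions}

The signature is mostly plus, and $d$ and $i_\xi$ act from the left. For $n$-forms we put $\langle A,A'\rangle=\frac1{n!}A_{\mu_1\cdots\mu_n}A'^{\mu_1\cdots\mu_n}$, $|A|^2=\langle A,A\rangle$ and $A\w *A'=\langle A,A'\rangle\vol$. On middle forms in $D=4\ell+2$ the wedge product is antisymmetric and $*^2=1$. We write $\tilde H=*H$ and $H^\pm=\frac12(H\pm\tilde H)$. Two forms of the same duality have zero wedge product.

Lagrangians are top forms, and $\simeq$ means equality up to an exact form. For any middle form $E$, the identity $i_\xi(E\w dE)=0$ gives
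\be\label{Lie}
E\w\cL_\xi E\simeq 2E\w d\,i_\xi E .
\ee

\section{Free chiral forms and local covariantisation}\label{sec:free}

\subsection{Free theory}

Let $D=4\ell+2=p+q$. We split the Minkowski coordinates into $p$ coordinates $x^a$, which include time, and $q$ coordinates $x^i$. The leaves are the planes $x^a=\mathrm{const}$, with exterior derivative $\dl$ and Laplacian $\Delta=\pa_i\pa_i$. Let $H=dB$ be a middle form and $H_r$ its part with exactly $r$ factors $dx^a$. We denote by $I^r$ the space of forms with at least $r$ such factors.

Consider the following space of middle forms:
\be\label{W}
W=\begin{cases} I^{(p+1)/2}, & p\ \text{odd},\\[2pt]
I^{m+1}\oplus\{E_m:\ *E_m=-E_m\}, & p=2m .\end{cases}
\ee
Any two elements of $W$ have zero wedge product. Since $*$ exchanges $r$ with $p-r$, there is a unique decomposition
\be
H=K+E,\qquad K=*K,\qquad E\in W .
\ee
Up to normalisation, the Lagrangian of \cite{CH} is
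\be\label{L0}
\bL_{\rm free}=K\w E=-\sum_{r\leq p/2}c_r\,\langle H_r,H-\tilde H\rangle\,\vol ,
\ee
where $c_r=1$ for $r<p/2$ and $c_{p/2}=\frac12$. Using $K\w\delta K=0$ we find
\be\label{dL0}
\delta\bL_{\rm free}=(H-2E)\w\delta H+E\w\delta E\simeq-2E\w d\delta B+E\w\delta E .
\ee
The last term vanishes as long as $W$ is kept fixed, so the field equation is $dE=0$.

For $p=2m$ the lowest component of this equation is $\dl E_m=0$. By anti-self-duality $E_m$ is then also co-closed on the leaves, so that
\be\label{harm}
\Delta E_m=0 .
\ee
In particular, a solution with compact support has $E_m=0$. Note also that
\be\label{pure}
B=\Omega+d\Lambda,\qquad \Omega\in I^{m+1},
\ee
is a solution for arbitrary $\Omega$ and $\Lambda$.

\subsection{A lower bound on the number of auxiliary scalars}\label{sec:nogo}

By a \emph{local PST covariantisation with $N$ scalars} we mean an action $S[B,a^1,\dots,a^N]$ on Minkowski space with the following properties.
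\begin{enumerate}
\item It is Poincar\'e invariant, with $B$ transforming as a form and the $a^s$ as scalars.
\item For some linear functions $\bar a^s(x)$, the action $S[B,\bar a]$ is given by \eqref{L0}, up to a constant and terms of higher than second order in $B$.
\item For arbitrary functions $\varphi^s$ it has a symmetry $\delta a^s=\varphi^s$, $\delta B=R(\varphi)$, where $R$ is a linear differential operator which vanishes when $B=0$.
\item The Lagrangian and the coefficients of $R$ are functions of $B$, $\pa a$ and finitely many of their derivatives, smooth near $B=0$, $a=\bar a$.
\end{enumerate}
No coupling to gravity and no internal symmetry among the $a^s$ is assumed. A generally covariant theory gives such an action when the metric is flat, and an M5-brane action does so when the brane is a plane in flat space.

We now prove that $N\geq D$ if $p=2m\geq2$ and $q\geq2$. Suppose that $N<D$. Then there is a constant vector $v\neq0$ with $v^\mu\pa_\mu\bar a^s=0$ for all $s$.

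Combine the Poincar\'e transformation along a Killing vector $\xi$ with the PST transformation of parameter $-\cL_\xi\bar a^s$. The result preserves $a=\bar a$. Its part linear in $B$ is a differential operator $D_\xi$ which is a symmetry of \eqref{L0}, and hence maps solutions to solutions. Write $T_\mu$ and $M_{\mu\nu}$ for the operators that belong to $\pa_\mu$ and $x_\mu\pa_\nu-x_\nu\pa_\mu$. By property 4 and the linearity of $\bar a^s$,
\be\label{TM}
M_{\mu\nu}=x_\mu T_\nu-x_\nu T_\mu+S_{\mu\nu},\qquad v^\mu T_\mu=v^\mu\pa_\mu ,
\ee
where $T_\mu$ and $S_{\mu\nu}$ have constant coefficients. These operators satisfy the Poincar\'e algebra in the following sense, proved in Appendix \ref{app:alg}:
\be\label{closure}
E_m\Big(\big([D_\xi,D_\zeta]-D_{[\xi,\zeta]}\big)B\Big)=0\qquad\text{for every solution } B .
\ee
Here $E_m(B)$ is the component $E_m$ computed from the potential $B$.

Being differential operators, the $D_\xi$ act on all complex solutions, regardless of their growth at infinity. Choose a complex covector $k$ whose leaf part $\hat k=k_idx^i$ is non-zero, and such that
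\be\label{k}
k_ik_i=0,\qquad k_\mu k^\mu\neq0,\qquad v^\mu k_\mu\neq0 .
\ee
This is possible because the null vectors span $\mathbb{C}^q$ and the $k_a$ can be chosen generically. Fix an index $i$ with $k_i\neq0$. The operators $\pa_i$, $\Box$ and $v^\mu\pa_\mu$ are invertible on forms of the type (polynomial)$\,\times\,e^{k\cdot x}$. Let $\cV$ be the space of solutions of this type, modulo those with $E_m=0$. We need two properties of $\cV$.

\paragraph{The operators $D_\xi$ act on $\cV$.}
On a solution $K$ is closed and self-dual, so $\Box K=0$. For the solutions considered here this forces $K=0$. If also $E_m=0$, then $dB\in I^{m+1}$. The operator $h=\pa_i^{-1}i_{\pa_i}$ (no sum) satisfies $hd+dh=1$ and preserves $I^{m+1}$. Hence $B=h\,dB+d\,hB$ has the form \eqref{pure}.

Multiply $\Omega$ and $\Lambda$ by a cut-off function equal to one near a given point. This gives a compactly supported solution $B'$ which agrees with $B$ near that point. Then $D_\xi B'$ is also a compactly supported solution, so $E_m(D_\xi B')=0$. By locality $E_m(D_\xi B)$ vanishes at the point, which was arbitrary.

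\paragraph{The space $\cV$ is not zero.}
Take a maximal isotropic subspace of $\mathbb{C}^p$ and a maximal isotropic subspace of $\mathbb{C}^q$ that contains $\hat k$. The wedge product of a basis of their sum is an eigenform of $*$. A reflection in $\mathbb{C}^p$ reverses the eigenvalue, so we may take it to be $-1$. This form can be written as $\hat k\w\beta$, with $m$ factors $dx^a$ in $\beta$. For $B=\beta\,e^{k\cdot x}$ we then have $dB\in W$. So $B$ is a solution, with $E_m=\hat k\w\beta\,e^{k\cdot x}\neq0$.

\medskip
We can now finish the proof. By \eqref{harm}, $\Delta$ acts as zero on $\cV$. Equation \eqref{TM} therefore gives
\be
0=[\Delta,M_{ai}]=-2\pa_iT_a\qquad\text{on }\cV ,
\ee
and hence $T_a=0$ on $\cV$. By \eqref{closure}, $T_j=\pm[M_{aj},T_a]=0$ on $\cV$ for every $j$ (no sum over $a$). So all the $T_\mu$ vanish on $\cV$. But $v^\mu T_\mu=v^\mu\pa_\mu$ is invertible there, and $\cV\neq0$. This contradiction shows that $N\geq D$.

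There is no conflict with the modified Lorentz invariance found in \cite{CH}. Those transformations reduce to the standard ones on self-dual fields, whereas a local covariantisation would impose the Poincar\'e algebra on $\cV$ as well.

\subsection{The bound is attained}

For even $p$, take $D$ scalars $a^\mu$ close to $x^\mu$. Write a constant basis of \eqref{W} in terms of the $dx^\mu$, and replace each $dx^\mu$ by $da^\mu$. For odd $p$, the definition of $W$ involves only the $dx^a$, so the same replacement needs only $p$ scalars. In both cases the new $W$ is still complementary to the self-dual forms, and we take $\bL=K\w E$.

Write $\delta a^s=\cL_\xi a^s$, with $\xi$ in the span of the gradients of the scalars. Since $W$ is built from the $a^s$ without a metric, $\delta E-\cL_\xi E$ lies in $W$. Equations \eqref{dL0} and \eqref{Lie} give
\be
\delta\bL\simeq-2E\w d(\delta B-i_\xi E).
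\ee
Thus $\delta B=i_\xi E$ is a local PST symmetry, which completes the proof of (I). For $p=1$ and for the 3+3 splitting this is the symmetry of \cite{PST} and \cite{PSST}.

\section{Non-linear 2+4 action on a curved worldvolume}\label{sec:nl}

We return to six dimensions and to a doublet $a^s$, with $s=0,5$. Let $Z(x)$ be the embedding into an eleven-dimensional supergravity superspace, $g_{\mu\nu}$ the induced metric and $H=dB+C_3$. We assume that
\be
Y^{rs}=g^{\mu\nu}\pa_\mu a^r\pa_\nu a^s
\ee
has Lorentzian signature. Indices $a,b=0,5$ and $i,j,\ldots=1,\dots,4$ now refer to an oriented orthonormal coframe in which $e^0,e^5$ span the same plane as $da^0,da^5$. The spaces $I^r$ and $W$ are defined by \eqref{W} in this coframe, so $W$ now depends on the metric. The Hodge operator of the leaves is denoted by $\star$, and
\be
G_l=\tfrac1{3!}\epsilon_{ijkl}H^{ijk},\qquad F^\pm_{ij}=H^\pm_{5ij}.
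\ee

The action is
\be\label{S}
S=-\int d^6x\sqrt{-g}\Big(\tfrac12\tilde H_{abi}H^{abi}+\tfrac12H^-_{aij}H^{+aij}+\cJ(G,F^+)\Big)+\int(C_6+H\w C_3).
\ee
The function $\cJ$ is a minimum over 2-forms $w_{ij}$,
\be\label{J}
\cJ(G,F^+)=\min_w\Big(2\cH(G,w)-|w|^2+2|w-F^+|^2\Big),
\ee
where
\be\label{Ham}
\cH(G,w)=\sqrt{1+|G|^2+|w|^2+|i_Gw|^2+(\Pf w)^2},\qquad \Pf w=\tfrac12\langle w,\star w\rangle .
\ee
We will see that the minimiser is unique and analytic for all $G$ and $F^+$, and that \eqref{S} does not depend on the choice of coframe. The action is therefore local, diffeomorphism invariant and invariant under $GL(2)$ rotations of the doublet.

\subsection{Input from the 1+5 action}

Write $H=b+e^0\w\varepsilon$, where $b$ does not contain $e^0$. The standard action \cite{BLNPST,APPS}, with $e^0$ along the timelike gradient of its auxiliary scalar, has the Lagrangian
\be\label{15}
\bL_{1+5}+C_6+H\w C_3,\qquad \bL_{1+5}=b\w H-2\cH(b)\,\vol .
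\ee
Here $\cH(b)=\sqrt{\det(1+\tilde b)}$, and $\tilde b$ is the five-dimensional dual of $b$. For $b=H_0+e^5\w w$ this function equals \eqref{Ham}. At fixed metric and $e^0$,
\be\label{d15}
\delta\bL_{1+5}=\big(2K(b)-H\big)\w\delta H,\qquad K(b)=b+*\frac{\pa\cH}{\pa b}.
\ee
The non-linear self-duality condition is $H\in\cM$, where $\cM$ is the ten-dimensional manifold of all 3-forms $K(b)$ at the given point.

We use two known properties of \eqref{15}.
\begin{itemize}
\item[(a)] The manifold $\cM$ depends on the metric but not on $e^0$. The condition $H\in\cM$ is the Lorentz covariant self-duality relation of the superembedding approach \cite{HSW,BLST}.
\item[(b)] The action is invariant under kappa-transformations \cite{BLNPST,APPS}, which leave the auxiliary scalar fixed and act as
\be\label{kappa0}
i_\kappa\mathbb{E}^A=0,\qquad i_\kappa\mathbb{E}^\alpha=\tfrac12\big(1+\bar\Gamma(b)\big)^\alpha{}_\beta\,\kappa^\beta,\qquad \delta B=-i_\kappa C_3 .
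\ee
Here $\mathbb{E}^A,\mathbb{E}^\alpha$ are the supervielbeins. The projector $\frac12(1+\bar\Gamma)$ has rank 16, and depends on $H$ algebraically, through $b$ only.
\end{itemize}

Let $\Phi(K)$ be the value of $\bL_{1+5}$ at $H=K\in\cM$. By \eqref{d15} its differential along the connected manifold $\cM$ is $K\w\delta K$, and $\Phi(0)=-2\,\vol$. So $\Phi$ is also independent of $e^0$. When the metric is varied too, we have
\be\label{dPhi}
\delta\Phi=K\w\delta K+\Theta(K;\delta g),
\ee
where $\Theta$ is the metric variation of $\bL_{1+5}$ at fixed $H=K$.

\subsection{Construction of the action}

We claim that every 3-form has a unique decomposition
\be\label{dec}
H=K+E,\qquad K\in\cM,\qquad E\in W,
\ee
and that the Lagrangian of the first integral in \eqref{S} is
\be\label{Linv}
\bL=\Phi(K)+K\w E .
\ee
This expression makes no reference to the coframe.

To prove the claim, write
\be
H=H_0+e^5\w F+e^0\w F'+H_2 .
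\ee
For a leaf 2-form $u$ we have $*(e^5\w u)=-e^0\w\star u$. Hence $F^\pm=\frac12(F\mp\star F')$, and $W$ is spanned by $I^2$ and the forms $e^5\w u+e^0\w\star u$.

Elements of $W$ have no purely leafwise part, so $K=K(b)$ with $b=H_0+e^5\w w$ for some $w$. The part of $K$ with one factor $e^a$ is $e^5\w w-e^0\w\star\,\pa_w\cH$. Therefore $H-K$ lies in $W$ exactly when
\be\label{weq}
w+\pa_w\cH=2F^+ .
\ee

The left-hand side is the gradient of $U(w)=\frac12|w|^2+\cH$. Now $\cH$ is the Euclidean length of the vector $(1,G,w,i_Gw,\Pf w)$, and every entry but the last is affine in $w$. Thus the Hessian of $\cH$ is a non-negative matrix plus $(\Pf w/\cH)\star$, and
\be
\pa_w^2U\geq1-\frac{|\Pf w|}{\cH}>0 .
\ee
Since $U$ also grows at least quadratically, its gradient is an analytic diffeomorphism of $\RR^6$. So \eqref{weq} has a unique solution, analytic in $G$ and $F^+$, which proves \eqref{dec}. The function minimised in \eqref{J} is $2U-4\langle w,F^+\rangle+2|F^+|^2$, so this solution is its unique minimiser. As usual, inequalities refer to the bosonic body of the fields, and the dependence on fermions is obtained by Taylor expansion.

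It remains to evaluate \eqref{Linv}. We have
\begin{align}
\Phi&=\big(\langle b,\pa_b\cH\rangle-2\cH\big)\vol,\\
K\w E=K\w H&=H_0\w H_2-\big(\langle w,\star F'\rangle+\langle H,\pa_b\cH\rangle\big)\vol .
\end{align}
Adding these and using \eqref{weq} gives
\begin{align}
\bL&=H_0\w H_2+\big(\langle w-F,\,2F^+-w\rangle-\langle w,\star F'\rangle-2\cH\big)\vol\nonumber\\
&=H_0\w H_2-\big(2\langle F^+,F^-\rangle+\cJ\big)\vol .
\end{align}
This is the Lagrangian in \eqref{S}, because $H_0\w H_2=-\frac12\tilde H_{abi}H^{abi}\,\vol$ and $2\langle F^+,F^-\rangle=\frac12H^-_{aij}H^{+aij}$. From \eqref{dPhi} and \eqref{Linv} we also obtain the general variation
\be\label{dL}
\delta\bL=(H-2E)\w\delta H+\Theta(K;\delta g)+E\w\delta E .
\ee

\subsection{Comparison with the flat-space action}

For weak fields $w=F^++O(H^3)$, and so
\be
\cJ=2+|G|^2+|i_GF^+|^2+(\Pf F^+)^2-\tfrac14\big(|G|^2+|F^+|^2\big)^2+O(H^6).
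\ee
The quadratic part of $\bL$ is therefore the covariant ansatz of \cite{KV}.

The non-linear flat-space action of \cite{KV} has the form of the first integral in \eqref{S}, with a function $\cI$ in place of $\cJ$. Its duality equations express $F^-$ and $H_2$ through the gradient of $\cI$, and were shown in \cite{KV} to be the superembedding relations. By \eqref{dL}, the same equations written with $\cJ$ say that $E=0$, that is $H\in\cM$. By (a), the two gradients agree near $H=0$, and hence $\cJ=2+\cI$ there. Formula \eqref{J} thus continues the perturbative solution of \cite{KV} to all field strengths.

\section{Symmetries of the full M5-brane action}\label{sec:full}

\subsection{PST and kappa-symmetry}\label{sec:sym}

We work on a region of the worldvolume which is the product of a rectangle, with coordinates $(a^0,a^5)$, and a connected oriented four-manifold $\Sigma$, with coordinates $y^i$. From now on $\pa_0$ and $\pa_5$ refer to these coordinates. As in other PST theories \cite{Bandos} a branch must be chosen. We take the one on which $a^0$ is a time coordinate and $a^5$ a space coordinate,
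\be\label{branch}
Y^{00}<0<Y^{55}.
\ee

Choose $e^0$ along $da^0$ and $e^5$ along $da^5-(Y^{05}/Y^{00})\,da^0$. The general element of $W$ then reads
\be\label{Ef}
E=da^5\w f+da^0\w\cN f+da^0\w da^5\w\chi,\qquad
\cN=\frac{Y^{05}+\sqrt{-\det Y}\,\star}{-Y^{00}},
\ee
where $f$ and $\chi$ are forms along the leaves. The condition \eqref{branch} gives $-\det Y>(Y^{05})^2$. Therefore $f'\w\cN f$ is a symmetric, positive definite pairing of leaf 2-forms.

The leaf $\Sigma$ is either closed or $\RR^4$. In the second case we assume that $\cN$ is uniformly positive and bounded together with its derivatives, locally uniformly in $a^s$, and that $f$ is square integrable on each leaf. Gauge parameters have compact support.

In this subsection and the next, let $\Sigma$ be $\RR^4$ or have $b_2(\Sigma)=0$. Appendix \ref{app:leaf} shows that for every compactly supported leaf 2-form $j$ the equation
\be\label{leaf}
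\dl A_0=\cN\,\dl A_5+j
\ee
has a smooth solution $A_s$, depending linearly on $j$. The solution is found on each leaf separately. We define the 2-form
\be
\cG(j)=-da^s\w A_s .
\ee
Modulo $I^2$ its exterior derivative is $da^s\w\dl A_s$. By \eqref{leaf} and \eqref{Ef}, $d\cG(j)-da^0\w j$ lies in $W$, and so
\be\label{Gid}
E\w d\cG(j)=E\w da^0\w j\qquad\text{for all }E\in W .
\ee

Let $\cN'[h]$ denote the variation of $\cN$ under $\delta g=h$ at fixed $a^s$. The action \eqref{S} is invariant under the PST transformation
\be\label{PST}
\delta a^s=\varphi^s,\qquad \delta Z=0,\qquad
\delta B=i_\xi E-\tfrac12\,\cG\big(\cN'[\cL_\xi g]f\big),
\ee
where $\xi^\mu=\varphi^rY^{-1}_{rs}\pa^\mu a^s$. It is also invariant under the kappa-transformation
\be\label{kappa}
\begin{gathered}
\delta a^s=0,\qquad i_\kappa\mathbb{E}^A=0,\qquad
i_\kappa\mathbb{E}^\alpha=\tfrac12\big(1+\bar\Gamma(H_0+e^5\w w)\big)^\alpha{}_\beta\,\kappa^\beta,\\
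\delta B=-i_\kappa C_3+\tfrac12\,\cG\big(\cN'[\delta_\kappa g]f\big),
\end{gathered}
\ee
where $w$ is the minimiser in \eqref{J}.

To prove this we compute the general variation of the action. Let $i_\delta$ denote contraction with $\delta Z$, and put
\be
\beta=\delta B+i_\delta C_3,\qquad F_4=dC_3,\qquad F_7=dC_6+C_3\w F_4 .
\ee
Then $\delta H=d\beta+i_\delta F_4$ and
\be\label{dWZ}
\delta(C_6+H\w C_3)\simeq d\beta\w C_3+H\w i_\delta F_4+i_\delta F_7 .
\ee

Next we need the last term of \eqref{dL}. Since $\delta a^s=\cL_\xi a^s$, the variation $(\delta a,\delta g)$ is a diffeomorphism plus a change $\delta g-\cL_\xi g$ of the metric at fixed $a^s$. The diffeomorphism drags $W$ along $\xi$. The change of metric affects only $\cN$ in \eqref{Ef}. Hence
\be
\delta E=\cL_\xi E+da^0\w\cN'[\delta g-\cL_\xi g]f\qquad\text{modulo }W .
\ee
We insert this into \eqref{dL}, add \eqref{dWZ}, use \eqref{Lie} and drop the exact term $dB\w d\beta$. The variation of the total Lagrangian becomes
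\begin{align}\label{master}
\delta\bL_{\rm tot}\simeq{}&-2E\w d(\beta-i_\xi E)+E\w da^0\w\cN'[\delta g-\cL_\xi g]f\nonumber\\
&+2K\w i_\delta F_4+i_\delta F_7+\Theta(K;\delta g).
\end{align}

For both \eqref{PST} and \eqref{kappa}, the first line vanishes by \eqref{Gid}. The second line is absent for \eqref{PST}. For \eqref{kappa}, compare it with the kappa-variation of the 1+5 Lagrangian at an arbitrary field strength. By \eqref{d15} and \eqref{dWZ} the latter is, up to an exact form,
\be
2K(b)\w i_\kappa F_4+i_\kappa F_7+\frac{\pa\bL_{1+5}}{\pa g_{\mu\nu}}\,\delta_\kappa g_{\mu\nu}.
\ee
This expression contains no derivatives of $\kappa$, so by (b) it vanishes pointwise. It is algebraic in the field strength, whose value at a point is arbitrary. Setting that value equal to $K$ gives the second line of \eqref{master}, which therefore vanishes. Both symmetries are proved.

In the free theory, the term $i_\xi E$ in \eqref{PST} is the transformation tried in \cite{KV}. It was found there to be a symmetry only if the purely normal and purely leafwise parts of $\cL_\xi g$ are constrained. These are the parts that enter $\cN'[\cL_\xi g]$, and the term with $\cG$ removes the constraints.

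Subtracting \eqref{PST} from an ordinary diffeomorphism gives the modified diffeomorphism of the action with $a^s=x^s$. For an arbitrary vector field $\xi$, and up to a gauge transformation of $B$, it is
\be
\delta Z=\xi^\mu\pa_\mu Z,\qquad \delta B=i_\xi(K-C_3)+\tfrac12\,\cG\big(\cN'[\cL_\xi g]f\big).
\ee
The existence of such a symmetry was anticipated by the Hamiltonian analysis of \cite{KV}.

\subsection{Field equations}

By \eqref{master} the equation of $B$ is $dE=0$. In components it reads
\be\label{eom}
\dl f=0,\qquad \dl(\cN f)=0,\qquad \pa_0f-\pa_5(\cN f)+\dl\chi=0 .
\ee
The first equation makes $f$ exact on each leaf. The second then gives $\int_\Sigma f\w\cN f=0$, so $f=0$. Consequently $\dl\chi=0$ and
\be
E=d\beta_0,\qquad \beta_0=da^5\w\int\chi\,da^0 .
\ee

Any shift of $B$ by a form $\beta\in I^1$ with $d\beta\in I^2$ leaves $K$ unchanged, and is a symmetry by \eqref{master}. It is a gauge symmetry, since its Noether current is proportional to $\beta\w E$ and vanishes on shell. These shifts include the arbitrary shifts of $B_{05}$ and, if $b_1(\Sigma)\neq0$, semi-local ones of the type discussed in \cite{Bandos,Isono}. Shifting by $-\beta_0$ sets $E=0$, which is the non-linear self-duality condition $H\in\cM$.

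With $f=0$ and $dE=0$, the first line of \eqref{master} is exact for every variation. So the equations of the $a^s$ follow from that of $B$. The equations of $Z$ come from the second line, and coincide with those of the 1+5 action at $H=K$. Up to gauge transformations, the solutions are therefore those of the standard M5-brane, with the doublet left undetermined. This completes the proof of (II).

\subsection{Leaves with two-cycles}

Now let $\Sigma$ be closed with $b_2(\Sigma)\neq0$. Take any bosonic configuration with $H\in\cM$ which satisfies \eqref{branch}, and any leaf $\Sigma_0$. We may assume that $\Sigma_0$ lies in the slice $a^0=0$. We will find configurations arbitrarily close to this one, with the same embedding, which solve the equation of $B$ near $\Sigma_0$ but violate the equation of $a^5$.

This excludes every symmetry with $\delta a^s=\varphi^s$ and $\delta Z=0$ whose $\delta B$ is supported on the leaves that meet the support of $\varphi^s$. Indeed, such a symmetry would make the equations of the doublet follow from that of $B$.

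We first need the form of the equation of $a^5$. Put $\xi=\varphi\,\pa_5$ in \eqref{master}, whose derivation holds for any $\xi$ with $\cL_\xi a^s=\delta a^s$. When $dE=0$ we get
\be
\delta S=\int da^0\w da^5\w f\w\cN'[\cL_\xi g]f .
\ee
The derivative $\pa_0\varphi$ does not enter the variation of the leaf metric. It enters that of $Y^{rs}$ as
\be\label{dY}
\delta Y^{00}=0,\qquad\delta Y^{05}=-\eta\,Y^{00},\qquad\delta Y^{55}=-2\eta\,Y^{05},
\ee
with $\eta=\pa_0\varphi$. Such a variation preserves $\det Y$, and so changes $\cN$ by $\eta$. All other terms in $\cN'[\cL_\xi g]$ involve only derivatives along the slices $a^0=\mathrm{const}$. The equation of $a^5$ thus has the form
\be\label{a5}
2f\w\pa_0f=\Xi ,
\ee
where $\Xi$ is determined by the values of $f$ and $g_{\mu\nu}$ on the slice.

We compare the given doublet with
\be
\hat a^0=a^0,\qquad \hat a^5=a^5-\tfrac12(a^0)^2\rho(y),
\ee
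where $\rho$ is a small function on $\Sigma$. The coordinate systems $(a^s,y^i)$ and $(\hat a^s,y^i)$ agree to first order on the slice $a^0=0$, so the metric has the same components there. Applying \eqref{dY} with $\eta=a^0\rho$, we find that as functions of the respective coordinates
\be
\hat\cN=\cN+a^0\rho+O\big((a^0)^2\big).
\ee

By Appendix \ref{app:leaf}, near $\Sigma_0$ there are exact forms $E\in W$ and $\hat E\in\hat W$ with $\hat f=f$ on the slice and $[f]\neq0$ in $H^2(\Sigma_0)$. This initial value of $f$ does not depend on $\rho$. Adding a potential for $E$ or $\hat E$ to $B$ leaves $K$ unchanged. It therefore gives a solution of the equation of $B$ for the corresponding doublet.

Let $u=\pa_0\hat f-\pa_0f$ on $\Sigma_0$. The third equation in \eqref{eom} shows that $u$ is exact. The time derivative of the second gives
\be\label{u}
\dl(\cN u+\rho f)=0 .
\ee
Suppose that both configurations obey \eqref{a5}. Since they have the same $\Xi$, we get $f\w u=0$. Then
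\be
0=\int_{\Sigma_0}u\w(\cN u+\rho f)=\int_{\Sigma_0}u\w\cN u ,
\ee
so $u=0$, and \eqref{u} reduces to $\dl\rho\w f=0$. As $f$ does not vanish identically, we can choose $\rho$ for which this is false. At least one of the two configurations then violates \eqref{a5}. Both $\rho$ and $f$ can be scaled to be arbitrarily small, and (III) follows.

\section{Conclusion}\label{sec:conc}

The difficulty in covariantising the 2+4 action comes from its leafwise harmonic solutions. A local symmetry has to act on them whatever the boundary conditions, and this forces the number of auxiliary scalars up to six. The same happens for every even splitting, while an odd splitting $p+q$ needs no more than $p$ scalars. When the topology of the leaves and the boundary conditions exclude these solutions, a doublet is enough. The action \eqref{S} is then a complete kappa-symmetric action for the M5-brane, with transformations that contain a Green operator on the leaves.

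The allowed leaves include $\RR^4$, $S^4$ and $S^1\times S^3$, but not $T^4$, $\mathbb{CP}^2$ or K3. This restriction should be kept in mind if the 2+4 action is used for topological twisting on a four-manifold, as proposed in \cite{KV}.

Our results are classical and concern infinitesimal transformations. We have not computed the off-shell algebra of \eqref{PST} and \eqref{kappa}. It also remains to be seen whether, for $b_2\neq0$, the PST symmetry of the doublet action can be restored by adding fields that live on the two-dimensional space of leaves.

\appendix

\section{Closure of the Poincar\'e algebra}\label{app:alg}

Here we derive \eqref{closure}. Let $\delta_\xi$ be the Poincar\'e transformation of $(B,a)$ by $\cL_\xi$, and $\sigma_\varphi$ the PST transformation with field-independent parameter $\varphi$. Regarded as variations, the former obey $[\delta_\xi,\delta_\zeta]=-\delta_{[\xi,\zeta]}$. The combinations
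\be\label{triv}
[\delta_\xi,\sigma_\varphi]+\sigma_{\cL_\xi\varphi},\qquad[\sigma_\varphi,\sigma_{\varphi'}]
\ee
are symmetries of $S$ which leave $a^s$ fixed. They vanish at $B=0$, since $\delta_\xi$ and $\sigma_\varphi$ both preserve $B=0$. At $a=\bar a$, their parts linear in $B$ are therefore symmetries of \eqref{L0}. They depend locally and linearly on $\varphi$.

Apply one of these linear symmetries to a solution $B$, and fix a point. Near that point the result is unchanged if $\varphi$ is multiplied by a cut-off function equal to one there. With the cut-off, the result is a compactly supported solution, so its $E_m$ vanishes by \eqref{harm}. Hence the transformations \eqref{triv} always produce solutions with $E_m=0$.

Now put $\hat\delta_\xi=\delta_\xi-\sigma_{\cL_\xi\bar a}$. Modulo transformations of the form \eqref{triv},
\be
[\hat\delta_\xi,\hat\delta_\zeta]=-\delta_{[\xi,\zeta]}+\sigma_{\cL_\xi\cL_\zeta\bar a}-\sigma_{\cL_\zeta\cL_\xi\bar a}=-\hat\delta_{[\xi,\zeta]} .
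\ee
Each $\hat\delta_\xi$ preserves $a=\bar a$, and there $\hat\delta_\xi B=D_\xi B+O(B^2)$. The linear part of the left-hand side acts on $B$ as $-[D_\xi,D_\zeta]$, which gives \eqref{closure}.

\section{The elliptic problem on the leaves}\label{app:leaf}

Fix a reference metric on $\Sigma$, the Euclidean one for $\RR^4$. Let $\cZ$ be the $L^2$ closure of the forms $\dl A$ with $A$ smooth and compactly supported. For closed $\Sigma$, Hodge theory identifies $\cZ$ with the exact square integrable 2-forms. For $\RR^4$, the Fourier transform shows that $\cZ$ consists of all closed square integrable 2-forms. In both cases each element of $\cZ$ has a canonical potential in Coulomb gauge. A square integrable 2-form is closed if and only if its wedge product with every element of $\cZ$ integrates to zero.

By the positivity of $\cN$, the pairing $\int_\Sigma z'\w\cN z$ is an inner product on $\cZ$, equivalent to the $L^2$ one. For any square integrable $j$, the Riesz theorem gives a unique $z\in\cZ$ with $\int_\Sigma z'\w(\cN z+j)=0$ for all $z'\in\cZ$. Equivalently,
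\be\label{Riesz}
\dl(\cN z+j)=0 .
\ee
The inner product depends smoothly on $a^s$. If $j$ does too, then so does $z$, as an element of $\cZ$. In Coulomb gauge \eqref{Riesz} is an elliptic system for the potential of $z$. For smooth $j$ the solution is therefore smooth in all six coordinates.

\paragraph{The case $b_2=0$, and $\RR^4$.}
The closed form $\cN z+j$ itself belongs to $\cZ$. Let $A_5$ and $A_0$ be the Coulomb potentials of $z$ and $\cN z+j$. They solve \eqref{leaf}, and they vanish on every leaf on which $j$ vanishes. Uniqueness in \eqref{Riesz} with $j=0$ is the statement $f=0$ used after \eqref{eom}.

\paragraph{The case $b_2\neq0$.}
Let $c\in H^2(\Sigma,\RR)$ have the closed representative $f_0$, and apply \eqref{Riesz} with $j=\cN f_0$. This shows that $c$ has a unique representative $f_c$ for which $\cN f_c$ is closed. Define a linear map on $H^2(\Sigma,\RR)$, depending smoothly on $a^s$, by $\mathsf{N}c=[\cN f_c]$.

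The first two equations in \eqref{eom} say that $f=f_{c(a^0,a^5)}$. The third can be solved for a smooth $\chi$ exactly when
\be\label{hyp}
\pa_0c=\pa_5(\mathsf{N}c).
\ee
Let $\mathsf{Q}$ be the intersection matrix of $\Sigma$. Since
\be
c'^{\,T}\mathsf{Q}\mathsf{N}c=\int_\Sigma f_{c'}\w\cN f_c ,
\ee
the matrix $\mathsf{Q}\mathsf{N}$ is symmetric and positive. It follows that $\mathsf{Q}\mathsf{N}^2=\mathsf{N}^T\mathsf{Q}\mathsf{N}$ is symmetric. Multiplied by $\mathsf{Q}\mathsf{N}$, equation \eqref{hyp} is thus a linear symmetric hyperbolic system. It has a smooth local solution for any smooth data at $a^0=0$.

The resulting form $E$ is closed and restricts to zero on the leaves. Over a small rectangle in the $a^s$ it is therefore exact. Finally, the value of $f$ on the initial slice depends only on the initial data $c$ and on $\cN$ on that slice. Equal non-zero data for the two doublets of Section \ref{sec:full} thus give the forms $E$ and $\hat E$ used there.

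\end{document}
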